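# The inverse Kasteleyn matrix of the Aztec diamond by partial fractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chhita, Johansson and Young found a double contour integral formula for the inverse Kasteleyn matrix of the Aztec diamond in which vertical and horizontal dominoes carry different weights. We derive their formula, for all orders, weights and pairs of vertices, from a single partial fraction decomposition. The proof takes about a page and uses no earlier result on tilings. As an application, we give a short proof of their theorem that the southern dominoes produce thinned and thickened Airy point processes at the frozen boundary.

## 1. Introduction

The dominoes in a random tiling of the Aztec diamond [EKLP] form a determinantal point process, whose kernel is given by the inverse of the Kasteleyn matrix $K$. Suppose that horizontal dominoes have weight $1$ and vertical dominoes have weight $a>0$. The main theorem of Chhita, Johansson and Young [CJY, Theorem 2.3], on which all their asymptotic results rest, is an explicit formula for $K^{-1}$. They guessed this formula from the kernel of a particle process. They then checked $KK^{-1}=I$ separately in the interior, on the left boundary and on the right boundary.

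In this paper we solve the linear system instead. Write each row of white vertices as a polynomial $P_r(z)$ of degree less than $n$. The equations for one column of $K^{-1}$ become
$$(az-1)P_{r+1}(z)-(a+z)P_r(z)=z^l\,\mathbb I_{r=s}.$$
After division by an obvious homogeneous solution, they say that a sequence of rational functions is constant apart from one jump. The two constants are, up to sign, the two partial fractions of the jump. Nothing has to be guessed, and boundary vertices need no separate treatment.

### 1.1. The southern domino process

The principal application in [CJY] concerns dominoes of one type along a line. Near the northern frozen region they converge to a thinned Airy process. Near the southern frozen region the holes between them converge to an Airy process with geometric multiplicities. We reprove both limits with one estimate, in which the contours are circles and the global bound comes from concavity of the logarithm. This part is not needed for the main theorem.

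### 1.2. Previous work on the inverse Kasteleyn matrix

The case $a=1$ is due to Helfgott [Hel], and the particle kernel behind the guess in [CJY] is due to Johansson [Joh]. Chhita and Young [CY] also treat $KK^{-1}=I$ as a recurrence for generating functions, with boundary values computed separately by domino shuffling. Boutillier, Bouttier, Chapuy, Corteel and Ramassamy [BBCCR] derive $K^{-1}$ from vertex operators and Wick's theorem.

Much more general weights and graphs are treated in [CD, BB, BdT, BBG], using nonintersecting paths and matrix factorizations, or integrals on a spectral curve. For the present weights, Li [Li, Lemma 9.1] has recently given another direct verification.

Two algebraic works are closest to ours. Kuperberg [Kup] used the tensor product structure of $K$, which also underlies our polynomial encoding, to find its Smith normal form when $a=1$. The preprint [Tau, Section 6], of which we have seen only parts, realizes $K$ as a map on the cohomology of vector bundles. It inverts this map by a procedure involving the Cauchy kernel, with the uniform Aztec diamond as an example. Our partial fraction step appears to be an elementary counterpart of that use of the Cauchy kernel, and splitting a function according to its poles is the classical Wiener–Hopf idea. Our contribution is to apply the splitting directly to the finite matrix $K$, with no paths, shuffling, operators or geometry in between.

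## 2. Results

We state two results, both first proved in [CJY]:

1. the formula for the inverse Kasteleyn matrix (Section 2.1);
2. the edge limits of the southern domino process (Section 2.2).

### 2.1. The inverse Kasteleyn matrix

#### 2.1.1. Definitions

We keep the conventions of [CJY]. The Aztec diamond graph of order $n\ge1$ has white and black vertices
$$\mathtt W=\{(2j+1,2r):0\le j<n,\ 0\le r\le n\},\qquad \mathtt B=\{(2l,2s+1):0\le l\le n,\ 0\le s<n\}.$$
Two vertices are adjacent if they differ by $\pm e_1$ or $\pm e_2$, where $e_1=(1,1)$ and $e_2=(-1,1)$. These edges have weights $1$ and $a$, respectively. A tiling is a perfect matching, chosen with probability proportional to the product of its edge weights.

The Kasteleyn matrix is the square matrix indexed by $\mathtt B\times\mathtt W$ whose nonzero entries are, for $b=(2l,2s+1)$,
$$K(b,b\pm e_1)=\pm(-1)^{l+s},\qquad K(b,b\pm e_2)=\mp(-1)^{l+s}ai, \tag{2.1}$$
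whenever the second vertex lies in $\mathtt W$. We write $\mathbb I$ for an indicator and $[z^j]$ for the coefficient of $z^j$ in the expansion at $0$. All circles are positively oriented.

#### 2.1.2. The formula

Let $\mathcal E_1$ be the circle $|z|=\epsilon$ and $\mathcal E_2$ the circle $|w-1/a|=\epsilon$. We take $0<\epsilon<1/(2a)$, so that they are disjoint.

**Theorem 2.1.** *For every $a>0$ the matrix $K$ is invertible. For $x=(2j+1,2r)\in\mathtt W$ and $y=(2l,2s+1)\in\mathtt B$,*
$$K^{-1}(x,y)=f_1(x,y)-\mathbb I_{j\ge l}\,f_2(x,y),$$
*where*
$$f_1(x,y)=\frac{i^{\,j+r+l+s+1}}{(2\pi i)^2}\int_{\mathcal E_2}\int_{\mathcal E_1}\frac{w^l}{z^{j+1}(w-z)}\,\frac{(a+z)^r(az-1)^{n-r}}{(a+w)^{s+1}(aw-1)^{n-s}}\,dz\,dw,$$
$$f_2(x,y)=\frac{i^{\,j+r+l+s+1}}{2\pi i}\int_{\mathcal E_2}w^{l-j-1}(a+w)^{r-s-1}(aw-1)^{s-r}\,dw.$$

This is exactly [CJY, Theorem 2.3]. There the power of $i$ is written $(-1)^{(x_1+x_2+y_1+y_2)/4}$, the condition $j\ge l$ is written $x_1\ge y_1+1$, and $f_2$ is written in the variable $z=w-1/a$.

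### 2.2. Southern dominoes at the edge

For $0\le r<n$ and $1\le p\le n$, there is a *southern domino* at position $p$ on line $r$ if $w_p=(2p-1,2r)$ is matched to $b_p=(2p,2r+1)$. Otherwise $p$ is a *hole*.

The Airy point process is the determinantal process on $\mathbb R$ with kernel
$$K_{\rm Ai}(\xi,\eta)=\int_0^\infty{\rm Ai}(\xi+\tau)\,{\rm Ai}(\eta+\tau)\,d\tau.$$
To *thin* it with parameter $\alpha$, keep each point independently with probability $\alpha$. To *thicken* it with parameter $\beta$, give the points independent multiplicities, equal to $d\ge1$ with probability $(1-\beta)\beta^{d-1}$.

Put $\sigma=\sqrt{1+a^2}$. The *northern boundary* is parametrized by $k>0$ and the *southern boundary* by $-\sigma/a<k<-a/\sigma$. In both cases set
$$u=\frac1{k^2+(\sigma+ak)^2}=\frac1{1+(a+k\sigma)^2},\qquad v=1-k^2u,$$
$$\beta=-a(a+k\sigma),\qquad \alpha=\frac1{1-\beta},\qquad \lambda^3=\frac{au(a+k\sigma)^2}{\sigma^2k(\sigma+ak)}.$$
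Then $0<u,v<1$. We have $0<\alpha<1$ in the north and $0<\beta<1$ in the south. The real number $\lambda$ has the sign of $k$, and $|\lambda|$ is the constant used in [CJY]. Rescale positions by
$$\xi_p=\delta\,(un-p),\qquad \delta=\frac1{\lambda n^{1/3}}.$$

**Theorem 2.2.** *Fix $a$ and $k$, take $r=\lfloor vn\rfloor$, and let $n\to\infty$.*

1. *At the northern boundary, the rescaled southern dominoes on line $r$ converge weakly to the Airy point process thinned with parameter $\alpha$.*
2. *At the southern boundary, the rescaled holes on line $r$ converge weakly to the Airy point process thickened with parameter $\beta$.*

### 2.3. Overview of the paper

Section 3.1 contains the whole proof of Theorem 2.1. Section 3.2 gives a symmetric form of the formula, which we use in Section 4 to prove Theorem 2.2. Section 5 comments on other weights.

## 3. Discrete setting

### 3.1. Proof of Theorem 2.1

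**Rows as polynomials.** A function $g:\mathtt W\to\mathbb C$ is the same thing as a list of polynomials $P_0,\dots,P_n$ of degree less than $n$, through
$$g(2j+1,2r)=i^{\,j+r}c_{j,r},\qquad P_r(z)=\sum_{j=0}^{n-1}c_{j,r}z^j.$$
Put $c_{-1,r}=c_{n,r}=0$. By (2.1), at every black vertex,
$$\begin{aligned}(Kg)(2l,2s+1)&=(-i)^{l+s+1}\big(a\,c_{l-1,s+1}-c_{l,s+1}-a\,c_{l,s}-c_{l-1,s}\big)\\&=(-i)^{l+s+1}\,[z^l]\big((az-1)P_{s+1}-(a+z)P_s\big).\end{aligned}$$
It is therefore enough to find, for each $y=(2l,2s+1)$, polynomials of degree less than $n$ with
$$(az-1)P_{r+1}-(a+z)P_r=z^l\,\mathbb I_{r=s},\qquad 0\le r<n. \tag{3.1}$$
Indeed, the square matrix $K$ is then onto, hence invertible, and
$$K^{-1}(x,y)=i^{\,j+r+l+s+1}\,[z^j]P_r. \tag{3.2}$$

**Solving the recurrence.** The polynomials
$$G_r(z)=(a+z)^r(az-1)^{n-r}$$
satisfy $(az-1)G_{r+1}=(a+z)G_r$. Since $l\le n$, the function
$$h(z)=\frac{z^l}{(a+z)G_s(z)}=\frac{z^l}{(a+z)^{s+1}(az-1)^{n-s}}$$
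vanishes at infinity. Hence $h=h_++h_-$, where $h_+$ and $h_-$ are its principal parts at $1/a$ and $-a$. Take
$$P_r=\begin{cases}-G_r\,h_+,& r\le s,\\ \phantom{-}G_r\,h_-,& r>s.\end{cases} \tag{3.3}$$
In each case the zero of $G_r$ cancels the only pole, because $n-r\ge n-s$ in the first and $r\ge s+1$ in the second. So $P_r$ is a polynomial, and its degree is less than $n$ because $h_\pm(\infty)=0$. The left side of (3.1) vanishes for $r\ne s$. For $r=s$ it equals $(a+z)G_s\,(h_-+h_+)=z^l$. Thus (3.2) and (3.3) give $K^{-1}$.

**Writing the answer as integrals.** By (3.3), $P_r=-G_rh_++\mathbb I_{r>s}\,G_rh$. Cauchy's formula for a principal part reads
$$-h_+(z)=\frac1{2\pi i}\int_{\mathcal E_2}\frac{h(w)}{w-z}\,dw\qquad(z\text{ outside }\mathcal E_2),$$
so the term $-G_rh_+$ contributes exactly $f_1$ to (3.2). For the other term, $[z^j]G_rh$ is the residue at $0$ of
$$R(z)=z^{l-j-1}(a+z)^{r-s-1}(az-1)^{s-r},$$
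which is the integrand of $f_2$. It remains to see that
$$\mathbb I_{r>s}\operatorname{Res}_{0}R=-\mathbb I_{j\ge l}\operatorname{Res}_{1/a}R.$$
If $r\le s$, then $R$ is regular at $1/a$, and if $j<l$, then $R$ is regular at $0$. In either case both sides vanish. Otherwise $R$ is regular at $-a$ and is $O(z^{-2})$ at infinity, so the two residues sum to zero. $\square$

### 3.2. A symmetric form of $K^{-1}$

For asymptotics it is convenient to put rows and columns on the same footing. Let
$$m(z)=\frac{a+z}{az-1},\qquad D(z,t)=azt-z-t-a=(az-1)\big(t-m(z)\big).$$

**Proposition 3.1.** *For $0\le r,l\le n$, the quotient*
$$Q_{r,l}(z,t)=\frac{z^lt^r-(1+a^2)^{-n}G_r(z)G_l(t)}{D(z,t)}$$
*is a polynomial. With $x,y$ as in Theorem 2.1, $K^{-1}(x,y)=i^{\,j+r+l+s+1}[z^jt^s]\,Q_{r,l}$.*

*Proof.* If $D(z,t)=0$, then $(az-1)(at-1)=1+a^2$, $t=m(z)$ and $z=m(t)$. Since $G_r(z)=m(z)^r(az-1)^n$, it follows that
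$$G_r(z)G_l(t)=(1+a^2)^nz^lt^r\qquad\text{when }D(z,t)=0. \tag{3.4}$$
The irreducible polynomial $D$ therefore divides the numerator, and the quotient has degree less than $n$ in $z$. Moreover $(az-1)Q_{r+1,l}-(a+z)Q_{r,l}=z^lt^r$. Hence $P_r=[t^s]Q_{r,l}$ solves (3.1), and (3.2) applies. $\square$

## 4. Asymptotics of southern dominoes

We use Kenyon's formula [Ken]: distinct edges $(b_1,w_1),\dots,(b_d,w_d)$ all belong to the random matching with probability
$$\det\big(K(b_q,w_q)K^{-1}(w_p,b_q)\big)_{p,q=1}^d.$$
For the southern dominoes on line $r$, Proposition 3.1 gives
$$K(b_q,w_q)K^{-1}(w_p,b_q)=-i^{\,p-q}[z^{p-1}t^r]\,Q_{r,q}.$$

We take the critical point $z_c$ of [CJY], and set
$$z_c=\frac1{a+k\sigma},\qquad t_c=m(z_c)=-\frac{\sigma+ak}{k},$$
$$\Phi_p(z)=\frac{G_r(z)z^{-p}}{G_r(z_c)z_c^{-p}},\qquad \Psi_q(t)=\frac{G_q(t)t^{-r}}{G_q(t_c)t_c^{-r}}.$$
Note that $\beta=-a/z_c$ and $\alpha=z_c/(a+z_c)$. Replacing $i^{\,p-q}$ by $z_c^{p-q}$ changes no principal minor. By (3.4) at $(z_c,t_c)$, the southern dominoes therefore have correlation kernel
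$$L(p,q)=\frac1{(2\pi i)^2}\oint\!\!\oint\frac{\Phi_p(z)\Psi_q(t)-(z/z_c)^{q-p}}{D(z,t)}\,dz\,\frac{dt}t. \tag{4.1}$$
The integrand is a Laurent polynomial, so any two circles centred at $0$ may be used.

**Lemma 4.1.** *Let $U=0$ in the north and $U(p,q)=\beta^{q-p}\,\mathbb I_{q\ge p}$ in the south. Then, uniformly for bounded $\xi_p,\xi_q$,*
$$L(p,q)=U(p,q)+\delta\alpha\big(K_{\rm Ai}(\xi_p,\xi_q)+o(1)\big).$$

*Proof.* It suffices to consider sequences with $\xi_p\to\xi$ and $\xi_q\to\eta$. The number $\nu=(a+k\sigma)/(k(\sigma+ak))$ is positive at both boundaries. In (4.1) use the circles
$$z=z_ce^{\delta\zeta},\quad \operatorname{Re}\zeta=-1,\qquad\qquad t=t_ce^{\nu\delta\omega},\quad\operatorname{Re}\omega=1,$$
where $|\delta\operatorname{Im}\zeta|\le\pi$ and $|\nu\delta\operatorname{Im}\omega|\le\pi$. Below, $c$ and $C$ are positive constants independent of $n$.

*The denominator.* In the north, $\delta>0$ and $z_c>0>t_c$. The equation $D(z_c,t_c)=0$ reads $|t_c|=a|z_ct_c|+|z_c|+a$. Hence, for $z$ on its circle and $t$ on or outside its circle,
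$$|D/t|\ge1-a|z|-\frac{|z|+a}{|t|}\ge a(|z_c|-|z|).$$
In the south, $\delta<0$, $z_c<-a$ and $t_c>0$, and the two variables exchange roles. For $z$ on its circle and $t$ on or inside its circle, we get $|D/z|\ge a(|t_c|-|t|)$. In both cases
$$|D|\ge c|\delta|\quad\text{on the contours.} \tag{4.2}$$

These bounds also evaluate the second term of (4.1). In the north, its $t$-integral vanishes on expanding the circle to infinity. In the south, the only pole inside the $t$-circle is $t=0$, which leaves
$$\frac1{2\pi i}\oint\frac{(z/z_c)^{q-p}}{z+a}\,dz=\beta^{q-p}\,\mathbb I_{q\ge p},$$
since $|z|>a$. So the second term is $U(p,q)$.

*The local limit.* For $z=z_ce^\tau$ with $\tau$ near $0$, let
$$\gamma(\tau)=v\log\frac{a+z}{a+z_c}+(1-v)\log\frac{az-1}{az_c-1}-u\tau,\qquad A=\frac z{a+z},\qquad B=\frac{az}{az-1}.$$
Then $\gamma'=vA+(1-v)B-u$, $A'=A(1-A)$ and $B'=B(1-B)$. At $\tau=0$ we have $A=1/(\sigma(\sigma+ak))$ and $B=-a/(k\sigma)$. Using $v=(\sigma+ak)^2u$, we find there
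$$vA+(1-v)B=u,\qquad vA'=-(1-v)B'=\frac{au(a+k\sigma)}{\sigma^2},\qquad A-B=\nu.$$
Thus $\gamma'(0)=\gamma''(0)=0$ and $\gamma'''(0)=-2vA'(A-B)=-2\lambda^3$.

Now $\log\Phi_p(z_ce^\tau)=n\gamma(\tau)+(un-p)\tau+O(\tau)$. Also $\Psi_q(m(w))=1/\Phi_q(w)$ by (3.4), and $m(z_ce^\tau)=t_ce^{\nu\tau+O(\tau^2)}$ because $A-B=\nu$. Therefore, locally uniformly in $\zeta,\omega\in\mathbb C$,
$$\log\Phi_p(z)\to-\frac{\zeta^3}3+\xi\zeta,\qquad \log\Psi_q(t)\to\frac{\omega^3}3-\eta\omega,\qquad \frac{D(z,t)}{\nu\delta}\to(a+z_c)(\omega-\zeta). \tag{4.3}$$

*Domination.* On the circle $z=z_ce^{-\delta+i\theta}$, both $|a+z|^2$ and $|az-1|^2$ are affine functions of $\cos\theta$. So $\log|\Phi_p|$ is a concave function of $\cos\theta$, and it lies below its tangent at $\cos\theta=1$. Expanding at $\theta=0$ shows that the slope of this tangent is $\delta^{-2}\,\partial_\zeta^2\log\Phi_p|_{\zeta=-1}$. By (4.3), the slope is $\delta^{-2}(2+o(1))$. Hence, for large $n$ and on the whole circle,
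$$|\Phi_p(z)|\le Ce^{-(1-\cos\theta)/\delta^2}\le Ce^{-2(\operatorname{Im}\zeta)^2/\pi^2}.$$
The function $\Psi_q$ has the same form, and $\partial_\omega^2\log\Psi_q|_{\omega=1}\to2$. So likewise $|\Psi_q(t)|\le Ce^{-2(\operatorname{Im}\omega)^2/\pi^2}$.

Finally, $dz\,dt/t=\nu\delta^2z\,d\zeta\,d\omega$, and the two vertical segments are traversed both upwards or both downwards. By (4.2), (4.3) and dominated convergence,
$$\frac{L(p,q)-U(p,q)}{\delta}\to\frac{\alpha}{(2\pi i)^2}\int_{1+i\mathbb R}\int_{-1+i\mathbb R}\frac{e^{\omega^3/3-\eta\omega-\zeta^3/3+\xi\zeta}}{\omega-\zeta}\,d\zeta\,d\omega=\alpha K_{\rm Ai}(\xi,\eta).$$
The last equality follows from $1/(\omega-\zeta)=\int_0^\infty e^{-\tau(\omega-\zeta)}d\tau$ and ${\rm Ai}(\eta)=\frac1{2\pi i}\int_{1+i\mathbb R}e^{\omega^3/3-\eta\omega}d\omega$. $\square$

*Proof of Theorem 2.2.* Weak convergence of point processes is equivalent to convergence of the Laplace functionals $\mathbb E\exp(-\sum\psi(\xi))$ for all continuous $\psi\ge0$ of compact support [DVJ, Section 11.1]. Let $\phi=1-e^{-\psi}$ have support in $(-M,M)$. Averaging over the independent multiplicities shows that the thinned and thickened Airy processes have Laplace functionals
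$$\det(I-\alpha\phi K_{\rm Ai})\qquad\text{and}\qquad\det\Big(I-\frac{\phi}{1-\beta+\beta\phi}K_{\rm Ai}\Big), \tag{4.4}$$
where the determinants are on $L^2(-M,M)$.

Restrict all matrices to the integer interval $\{p:|\xi_p|\le M\}$, which lies in $\{1,\dots,n\}$ for large $n$. Let $F$ be the diagonal matrix with entries $\phi(\xi_p)$. For a continuous kernel $H$, write $X\approx H$ if $X(p,q)=|\delta|(H(\xi_p,\xi_q)+o(1))$ uniformly in $p,q$. In that case $\det(I+X)\to\det(I+H)$. Indeed, the terms of the Fredholm expansion converge as Riemann sums, and Hadamard's inequality gives a summable bound.

In the north, the Laplace functional is $\det(I-FL)$. Lemma 4.1 gives $FL\approx\alpha\phi K_{\rm Ai}$, which proves the first statement.

In the south, expansion in principal minors shows that the Laplace functional of the holes is
$$\mathbb E\prod_p\big(1-\phi(\xi_p)+\phi(\xi_p)\,\mathbb I_{p\text{ is not a hole}}\big)=\det(I-F+FL).$$
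As in [CJY], we factor out a triangular matrix. Let $S(p,q)=\mathbb I_{q=p+1}$, so that $U=(I-\beta S)^{-1}$. The matrix
$$N=I-F+FU=\big(I-\beta(I-F)S\big)U$$
is triangular with unit diagonal. The Laplace functional thus equals $\det(I+X)$, where
$$X=N^{-1}F(L-U)=(I-\beta S)\sum_{d\ge0}\big(\beta(I-F)S\big)^dF(L-U).$$
Since $\delta<0$, Lemma 4.1 gives $F(L-U)\approx-\alpha\phi K_{\rm Ai}$. If $Y\approx H$ and $H(\xi,\eta)$ vanishes for $\xi$ near $\pm M$, then $SY\approx H$ by uniform continuity. The entries of the $d$th summand are at most $C\beta^d|\delta|$ in absolute value, so we may pass to the limit term by term:
$$X\approx-(1-\beta)\sum_{d\ge0}\beta^d(1-\phi)^d\,\alpha\phi K_{\rm Ai}=-\frac{\phi}{1-\beta+\beta\phi}K_{\rm Ai}.$$
By (4.4), this proves the second statement. $\square$

## 5. Discussion on other weights

The solution (3.3) uses only that $a+z$ and $az-1$ have different zeros. Suppose that in the $r$th equation of (3.1) they are replaced by polynomials $A_r$ and $B_r$ of degree one, and that no $A_r$ shares a zero with any $B_{r'}$. Then (3.3) still solves the system, with
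$$G_r=A_0\cdots A_{r-1}B_r\cdots B_{n-1},\qquad h=\frac{z^l}{A_sG_s}.$$
Here $h_+$ collects the principal parts at the zeros of the $B$'s, and $h_-$ those at the zeros of the $A$'s. This covers weights that vary from row to row, for which formulas are known from [BBCCR, BdT]. We make no claim about doubly periodic weights. We have also not revisited the Poisson limit and the bulk limit, which [CJY] deduce from Theorem 2.1.

## References

[BB] T. Berggren and A. Borodin, *Geometry of the doubly periodic Aztec dimer model*, arXiv:2306.07482.

[BBG] T. Berggren, A. Borodin and T. George, *Dimer models on astroidal zig-zag graphs*, arXiv:2605.03896.

[BBCCR] C. Boutillier, J. Bouttier, G. Chapuy, S. Corteel and S. Ramassamy, *Dimers on rail yard graphs*, arXiv:1504.05176.

[BdT] C. Boutillier and B. de Tilière, *Fock's dimer model on the Aztec diamond*, arXiv:2405.20284.

[CD] S. Chhita and M. Duits, *On the domino shuffle and matrix refactorizations*, arXiv:2208.01344.

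[CJY] S. Chhita, K. Johansson and B. Young, *Asymptotic domino statistics in the Aztec diamond*, Ann. Appl. Probab. 25 (2015), 1232–1278.

[CY] S. Chhita and B. Young, *Coupling functions for domino tilings of Aztec diamonds*, arXiv:1302.0615.

[DVJ] D. J. Daley and D. Vere-Jones, *An Introduction to the Theory of Point Processes*, Vol. II, 2nd ed., Springer, 2008.

[EKLP] N. Elkies, G. Kuperberg, M. Larsen and J. Propp, *Alternating-sign matrices and domino tilings I, II*, J. Algebraic Combin. 1 (1992), 111–132, 219–234.

[Hel] H. Helfgott, *Edge effects on local statistics in lattice dimers: a study of the Aztec diamond (finite case)*, arXiv:math/0007136.

[Joh] K. Johansson, *The arctic circle boundary and the Airy process*, Ann. Probab. 33 (2005), 1–30.

[Ken] R. Kenyon, *Local statistics of lattice dimers*, Ann. Inst. H. Poincaré Probab. Statist. 33 (1997), 591–618.

[Kup] G. Kuperberg, *Kasteleyn cokernels*, arXiv:math/0108150.

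[Li] Z. Li, *Double-dimer loops in the biased Aztec diamond converge to a diffeomorphic image of nested $\mathrm{CLE}_4$*, arXiv:2611.31210.

[Tau] *Tau functions in the dimer model*, preprint, arXiv:2612.18992.
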